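# A short proof of the Chen–Kumagai–Wang theorem on non-local elliptic Harnack inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove all five implications in the main theorem of Chen, Kumagai and Wang [CKW, Theorem 1.11], using only textbook facts about Dirichlet forms. The proof is organised around one lower bound for Green potentials. It uses no heat kernel, no Krylov–Safonov covering and no John–Nirenberg inequality.

## 1. Introduction

### 1.1 Setting and statement

Let $(M,d)$ be a locally compact separable metric space, and let $\mu$ be a doubling Radon measure with full support. Put $V(x,r)=\mu(B(x,r))$. Let $\phi(x,r)$ be a scale function as in [CKW]. We use only that $\phi(x,\cdot)$ is increasing and that there are $\alpha,\beta_1,\beta_2>0$ with
$$
\frac{V(x,R)}{V(y,r)}\lesssim\Big(\frac Rr\Big)^{\alpha},\qquad
\Big(\frac Rr\Big)^{\beta_1}\lesssim\frac{\phi(x,R)}{\phi(y,r)}\lesssim\Big(\frac Rr\Big)^{\beta_2}
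\qquad(0<r\le R,\ d(x,y)\le R).\tag{1}
$$
The constants $c,C$, and those implicit in $\lesssim$, depend only on the constants in the hypotheses. Neither connectedness nor reverse doubling is assumed.

Write $\nabla f(y,z)=f(y)-f(z)$. Let
$$\mathcal E(f,g)=\iint\nabla f\,\nabla g\,dJ,\qquad f,g\in\mathcal F,$$
be a regular pure jump Dirichlet form on $L^2(\mu)$, with symmetric jump measure $J$ and Hunt process $X$. Elements of $\mathcal F$ are taken quasi-continuous. Put $\mathcal F_b=\mathcal F\cap L^\infty$, $\mathcal E(f)=\mathcal E(f,f)$ and $\mathcal E_A(f)=\iint_{A\times A}(\nabla f)^2dJ$.

For open $D$, let $\mathcal F_D$ be the closure of $\mathcal F\cap C_c(D)$ in $\mathcal F$. Put
$$\lambda_1(D)=\inf\{\mathcal E(f):f\in\mathcal F_D,\ \|f\|_2=1\},\qquad \tau_D=\inf\{t\ge0:X_t\notin D\}.$$
A nearly Borel function $u$ on $M$ is *(super)harmonic* in $D$ if, for every relatively compact $U\subset D$ and q.e. starting point in $U$, the process $u(X_{t\wedge\tau_U})$ is a uniformly integrable (super)martingale.

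The symbols $\sup$, $\inf$ and $\operatorname{osc}$ of a function are essential ones, and $\langle f\rangle_A$ is the $\mu$-average over $A$. For $B=B(x,r)$ put $\lambda B=B(x,\lambda r)$, $\phi(B)=\phi(x,r)$, and
$$
j(x,z)=\frac1{V(x,d(x,z))\,\phi(x,d(x,z))},\qquad
\operatorname{Tail}(u;B)=\int_{B^c}|u(z)|\,j(x,z)\,d\mu(z).
$$

The conditions of [CKW] are as follows. In them $B$ is an arbitrary ball, and $\delta,\varepsilon\in(0,1)$, $\theta,C_0\in(0,1]$, $\kappa\ge1$ and $\nu,C_1,C_2>0$ are constants.

- **EHI.** $\sup_{\delta B}u\lesssim\inf_{\delta B}u$ whenever $u\ge0$ on $M$ and $u$ is harmonic in $B$.
- **EHI$(\phi)$.** If $u$ is non-negative and harmonic in $B$, and $0<\lambda\le\delta$, then
$$\sup_{\lambda B}u\lesssim\inf_{\lambda B}u+\phi(\lambda B)\operatorname{Tail}(u_-;B).$$
- **WEHI.** The same, with $\langle u^\varepsilon\rangle_{\lambda B}^{1/\varepsilon}$ on the left.
- **WEHI$^+$.** WEHI holds for superharmonic $u$.
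- **EHR.** If $u$ is bounded on $M$ and harmonic in $B=B(x,r)$, then $|u(y)-u(z)|\lesssim(d(y,z)/r)^\theta\|u\|_\infty$ for $y,z\in\delta B$ outside a properly exceptional set.
- **J$_\le$** and **J.** The measure $J$ has a density with $J(y,z)\lesssim j(y,z)$ a.e., respectively $J(y,z)\asymp j(y,z)$ a.e.
- **E$_\le$** and **E.** For $x$ outside the exceptional set of $X$ and all $r>0$, $\mathbb E^x\tau_{B(x,r)}\lesssim\phi(x,r)$, respectively $\asymp\phi(x,r)$.
- **FK.** $\lambda_1(\Omega)\gtrsim\phi(B)^{-1}(\mu(B)/\mu(\Omega))^\nu$ for non-empty open $\Omega\subset B$.
- **PI.** $\int_B(f-\langle f\rangle_B)^2d\mu\lesssim\phi(B)\,\mathcal E_{\kappa B}(f)$ for $f\in\mathcal F_b$.
- **CSJ.** For $0<r\le R$, a.e. $x$ and every $f\in\mathcal F$, there is $\psi\in\mathcal F_b$ with $1_{B(x,R)}\le\psi\le1_{B(x,R+r)}$ and
$$\iint_{B^*\times M}f(y)^2(\nabla\psi)^2\,J(dy,dz)\le C_1\iint_{U\times U^*}(\nabla f)^2dJ+\frac{C_2}{\phi(x,r)}\int_{B^*}f^2d\mu .$$
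Here $B^*=B(x,R+(1+C_0)r)$, $U=B(x,R+r)\setminus B(x,R)$ and $U^*=B^*\setminus B(x,R-C_0r)$.

**Theorem** ([CKW, Theorem 1.11]).

- (a) $\mathrm{WEHI}\Rightarrow\mathrm{EHR}$.
- (b) $\mathrm{WEHI}+\mathrm J+\mathrm{FK}+\mathrm{CSJ}\Rightarrow\mathrm{EHI}(\phi)$.
- (c) $\mathrm J_\le+\mathrm{FK}+\mathrm{PI}+\mathrm{CSJ}\Rightarrow\mathrm{WEHI}^+$.
- (d) $\mathrm{EHI}+\mathrm E_\le+\mathrm J_\le\Rightarrow\mathrm{EHI}(\phi)+\mathrm{FK}$.
- (e) $\mathrm{EHI}+\mathrm E+\mathrm J_\le\Rightarrow\mathrm{PI}$.

**Convention on balls.** In [CKW] balls are tacitly relatively compact; see the proof of Theorem 4.4 there. We use this only once, to extend (b) to functions that are not known to be bounded on the ball.

It is necessary for that step. On $M=\mathbb R^2\setminus\{0\}$, the Cauchy process satisfies J, FK, PI and CSJ with $\phi(x,r)=r$, and hence WEHI. But $1/|x|$ is harmonic in $M$ and violates EHI$(\phi)$.

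### 1.2 Previous proofs

The proof in [CKW] imports its main estimates from two long papers, [CKW1] and [CKW2].

- Part (c) follows [DKP]. It uses a De Giorgi estimate based on a self-improved form of CSJ, a logarithmic lemma, and a Krylov–Safonov covering.
- Part (b) uses an $L^2$ mean value inequality with tails, a separate energy estimate for the tail, and interpolation.
- Part (e) goes through the existence, Hölder continuity and near-diagonal lower bound of Dirichlet heat kernels.
- Parts (b) and (c) are proved for bounded functions, using the equivalence of analytic and probabilistic harmonicity [Ch].

The most direct later treatment of (c) that I know is by Hu and Yu [HY]. They allow more general forms and assume reverse doubling. Their proof combines a lemma of growth, a BMO estimate and the John–Nirenberg inequality. Mean value inequalities and growth lemmas are developed in [GHH1, GHH2], and a parabolic theory in [Li].

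Eriksson-Bique [EB] and Murugan [Mu] recently derived cutoff Sobolev inequalities from capacity bounds. These results help to verify CSJ, but do not replace the arguments that start from it. Yang [Ya] proves an analogue of (e) without heat kernels, for strongly local $p$-energies under additional geometric assumptions.

### 1.3 What is new

The contribution is the proof. Let $G_Df(x)=\mathbb E^x\int_0^{\tau_D}f(X_t)\,dt$. We work with two conditions.

> **(G$_\le$)** $G_B1\lesssim\phi(B)$ a.e., for every ball $B$.
>
> **(G$_\ge$)** There is $K\ge1$ such that $G_{KB}1_A\gtrsim\phi(B)$ a.e. on $B$, for every ball $B$ and every Borel $A\subset B$ with $\mu(A)\ge\mu(B)/2$.

There are four main simplifications.

1. Symmetry of $G_D$ extends (G$_\ge$) to all sets $A$, with a bound linear in $\mu(A)$. This replaces the covering and John–Nirenberg arguments. It gives WEHI$^+$ for every $\varepsilon\in(0,1)$, including for unbounded functions.
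2. PI follows from the two Green bounds by using one test function.
3. EHR and E give (G$_\ge$), again by symmetry. Together with item 2, this removes heat kernels.
4. The only De Giorgi iteration is applied to the logarithm of a Green potential, on balls shrinking to a point. It needs no Tail terms and no equivalence of notions of harmonicity. Choosing one annulus by pigeonhole replaces the self-improvement of CSJ.

The remaining ingredients are classical. They are credited and proved where they occur.

## 2. Tools

We use Lebesgue's differentiation theorem for doubling measures [He, Theorem 1.8] and the following standard facts [FOT, §§1.4, 2.1, 4.1–4.5, 5.3]. Put $H_Dg(x)=\mathbb E^x[g(X_{\tau_D});\tau_D<\infty]$, where functions vanish at the cemetery.

**(F1)** The space $\mathcal F'=\mathcal F_b+\mathbb R$ is an algebra and is stable under Lipschitz maps. The formula for $\mathcal E$ extends to it. Also $\mathcal F_D=\{f\in\mathcal F:f=0\text{ q.e. off }D\}$. For quasi-continuous functions, an a.e. inequality on an open set holds q.e. there.

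**(F2)** $G_D$ is symmetric, and $\lambda_1(D)\ge1/\|G_D1\|_\infty$. If $\lambda_1(D)>0$ and $f\in L^2$, then $G_Df$ is a quasi-continuous element of $\mathcal F_D$, and
$$\mathcal E(G_Df,\xi)=\int f\xi\,d\mu\qquad(\xi\in\mathcal F_D).$$
If $f\ge0$ and open sets $U_n$ increase to $D$, then $G_{U_n}f\uparrow G_Df$.

**(F3)** A set of zero capacity lies in a properly exceptional set. Changing a function on such a set does not affect (super)harmonicity, and we do so without comment. If $\mu(N)=0$ and $t>0$, then $\mathbb P^x(X_t\in N)=0$ and $G_D1_N(x)=0$ for q.e. $x$. Constants are harmonic, since there is no killing.

**(F4)** (Strong Markov property.) Let $f,g\ge0$. If $H_Dg$ is finite q.e., it is harmonic in $D$. If $G_Df$ is bounded, it is superharmonic in $D$. For open $U\subset D$ we have $G_Df=G_Uf+H_UG_Df$.

**(F5)** (Lévy system.) If $J$ has a density and $g\ge0$ vanishes near $\overline D$, then $H_Dg=2G_D\big(\int J(\cdot,z)g(z)\,d\mu(z)\big)$ q.e. on $D$.

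Summing over dyadic annuli and using (1) gives
$$
\int_{B(x,R)^c}\Big(\frac{d(x,z)}R\Big)^{\beta_1/2}j(x,z)\,d\mu(z)\lesssim\frac1{\phi(x,R)}.\tag{2}
$$
By (1) again, $j(y,z)\asymp j(x,z)$ when $d(x,y)\le d(x,z)/2$. So if $g\ge0$ vanishes on a ball $B$ and $D\subset\frac12B$ is open, then J$_\le$ and (F5) give
$$
H_Dg\lesssim\operatorname{Tail}(g;B)\,G_D1\quad\text{q.e. on }D.\tag{3}
$$
Under J the reverse inequality holds too.

**Lemma 1 (comparison).** Assume (G$_\le$). If $h\ge0$ on $M$ is superharmonic in a ball $D$, and $t>0$, then
$$t\,G_D1_{\{h\ge t\}}\lesssim\phi(D)\,h\quad\text{a.e. on }D.$$

*Proof.* Let $U\Subset D$ be open, let $Z\subset U\cap\{h\ge t\}$ be compact, and let $\sigma$ be the entrance time of $Z$. For q.e. $x\in U$,
$$G_U1_Z(x)\lesssim\phi(D)\,\mathbb P^x(\sigma<\tau_U),\qquad t\,\mathbb P^x(\sigma<\tau_U)\le h(x).$$
The first bound is the strong Markov property at $\sigma$. The second is trivial on $Z$, and elsewhere follows from the supermartingale property in $U\setminus Z$. Now let $U$ increase to $D$, and let $Z$ increase to almost all of $D\cap\{h\ge t\}$. ∎

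The next lemma is the idea of [CKW, Theorem 4.4].

**Lemma 2 (removing the negative part).** Assume J$_\le$ and (G$_\le$). Let $u$ be non-negative and (super)harmonic in a ball $B$, with $T=\operatorname{Tail}(u_-;B)<\infty$. Let $D=\lambda B$ with $\lambda\le\frac12$. Then there is $h\ge0$ on $M$, (super)harmonic in $D$, such that
$$u\le h\le u+C\phi(D)T\quad\text{a.e. on }D.$$
In particular, EHI implies EHI$(\phi)$.

*Proof.* Take $h=u+H_Du_-$, which equals $u_+$ off $D$, and use (3) and (F4). For the last assertion, given $\lambda\le\delta/2$, apply EHI to $h$ with $D=(\lambda/\delta)B$. If $T=\infty$ there is nothing to prove. ∎

Finally we record the ground state identity (see [FrS]). For $v,\psi\in\mathcal F'$ put
$$Q_v(\psi)=\iint v(y)v(z)\,(\nabla\psi)^2\,J(dy,dz).$$
The identity $(a-b)(p^2a-q^2b)=(pa-qb)^2-ab(p-q)^2$ gives
$$
\mathcal E(v,\psi^2v)=\mathcal E(\psi v)-Q_v(\psi).\tag{4}
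$$
Since $\nabla v_-\,\nabla(\psi^2v_+)\le0$ pointwise, applying (4) to $v_+$ gives
$$
\mathcal E(v,\psi^2v_+)\ge\mathcal E(\psi v_+)-Q_{v_+}(\psi).\tag{5}
$$

## 3. The Green bounds imply PI and WEHI$^+$

**Proposition 3.** (G$_\le$) and (G$_\ge$) imply PI.

*Proof.* Let $f\in\mathcal F_b$, let $m$ be a median of $f$ on $B$, and let $g$ be $(f-m)_+$ or $(f-m)_-$. Then $A=B\cap\{g=0\}$ has at least half the measure of $B$. For a large constant $\Lambda$, the function
$$v=G_{KB}(\Lambda1_A-1_B)$$
satisfies $v\ge\phi(B)$ a.e. on $B$, and $v_+\lesssim\phi(B)1_{KB}$. Since $g=0$ on $A$, (F2) and (5) give
$$
\phi(B)\int_Bg^2d\mu\le\int_Bg^2v_+\,d\mu=-\mathcal E(v,g^2v_+)\le Q_{v_+}(g)\lesssim\phi(B)^2\,\mathcal E_{KB}(f).
$$
Add the two choices of $g$, and use $\int_B(f-\langle f\rangle_B)^2d\mu\le\int_B(f-m)^2d\mu$. ∎

Lower bounds on $G_D1_A$ are a classical route to weak Harnack inequalities (compare [FaS]). Here symmetry supplies the dependence on $\mu(A)$.

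**Proposition 4.** J$_\le$, (G$_\le$) and (G$_\ge$) imply WEHI$^+$, with any exponent $\varepsilon\in(0,1)$.

*Proof.* Write $G=G_{KB}$, and let $c$ be the constant in (G$_\ge$). For any $A\subset B$ of positive measure, put
$$s=c\,\phi(B)\frac{\mu(A)}{\mu(B)},\qquad W=B\cap\{G1_A<s\}.$$
If $\mu(W)\ge\mu(B)/2$, then (G$_\ge$) and symmetry give the contradiction
$$s\mu(B)=c\,\phi(B)\mu(A)\le\int_AG1_W\,d\mu=\int_WG1_A\,d\mu<s\mu(B).$$
So (G$_\ge$) applies to $B\setminus W$. Lemma 1 with $h=G1_A$ now gives
$$
G1_A\gtrsim\frac s{\phi(B)}\,G1_{B\setminus W}\gtrsim\phi(B)\frac{\mu(A)}{\mu(B)}\quad\text{a.e. on }B.\tag{6}
$$

Let $h\ge0$ on $M$ be superharmonic in $KB$. Lemma 1 and (6), with $A=B\cap\{h\ge t\}$, give
$$\frac{\mu(B\cap\{h\ge t\})}{\mu(B)}\le\min\Big\{1,\frac Ct\inf_Bh\Big\}.$$
Integrating against $\varepsilon t^{\varepsilon-1}dt$ yields $\langle h^\varepsilon\rangle_B^{1/\varepsilon}\le C_\varepsilon\inf_Bh$. Lemma 2 turns this into WEHI$^+$ with $\delta=1/(2K)$. ∎

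## 4. The functional inequalities imply the Green bounds

Assume FK. A function $g\in\mathcal F_B$ lies in $\mathcal F_\Omega$ for every open $\Omega$ with $B\cap\{g\ne0\}\subset\Omega\subset B$. So FK, Cauchy–Schwarz and outer regularity of $\mu$ give
$$
\|g\|_1^2\lesssim\phi(B)\,\mu(B)^{-\nu}\,\mu(\{g\ne0\})^{1+\nu}\,\mathcal E(g).\tag{7}
$$

**Lemma 5.** FK implies (G$_\le$).

*Proof.* We use Stampacchia's truncation. By FK, $\lambda_1(B)>0$, so $u=G_B1/\phi(B)\in\mathcal F_B$. For $k\ge0$ put $g=(u-k)_+$ and $I(k)=\langle g\rangle_B$. Then
$$\mathcal E(g)\le\mathcal E(u,g)=\mu(B)I(k)/\phi(B).$$
The function $I$ is Lipschitz, with right derivative $I'(k)=-\mu(\{u>k\})/\mu(B)$. Thus (7) gives $I\lesssim(-I')^{1+\nu}\le1$. Hence $I(0)\lesssim1$, and $(I^{\nu/(1+\nu)})'\le-c$ as long as $I>0$. So $I(k)=0$ for some $k\lesssim1$. ∎

For the rest of this section assume J$_\le$, FK and CSJ. Call $x$ *good* if CSJ holds at $x$ for all rational $0<r\le R$. Almost every point is good. A ball is *good* if it has a good centre and a rational radius.

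**Lemma 6 (cutoffs).** Let $B$ be a good ball, let $0<\eta\le1$, and let $f\in\mathcal F'$ with $0\le f\le1$. There is $\psi\in\mathcal F_{3B}$ with $1_B\le\psi\le1_{2B}$ and
$$Q_f(\psi)\le\eta\,\mathcal E_{3B}(f)+\frac{C_\eta}{\phi(B)}\int_{3B}f\,d\mu .$$

*Proof.* Let $B=B(x,\rho)$, $N=\lceil C_1/\eta\rceil$ and $r=\rho/N$. Cut $2B\setminus B$ into $N$ annuli of width $r$. One of them, $U=B(x,R+r)\setminus B(x,R)$, satisfies
$$C_1\iint_{U\times3B}(\nabla f)^2dJ\le\eta\,\mathcal E_{3B}(f).$$
Let $\psi$ be the cutoff that CSJ gives for this annulus and $f$. This is legitimate because CSJ sees $f$ only on $B^*\subset3B$. There $f$ equals $f\chi\in\mathcal F$, where $\chi\in\mathcal F_b$ is any cutoff for $3B\subset6B$ supplied by CSJ.

On $B^*\times B^*$ use $2f(y)f(z)\le f(y)^2+f(z)^2$. Any other pair with $\nabla\psi\ne0$ has one point in $B(x,R+r)$, and the other at distance at least $C_0r$ from it. So $f\le1$, J$_\le$, (2) and (1) give
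$$Q_f(\psi)\le\iint_{B^*\times M}f(y)^2(\nabla\psi)^2\,J(dy,dz)+\frac{C_\eta}{\phi(B)}\int_{2B}f\,d\mu .$$
Now apply CSJ and $f^2\le f$. ∎

The next lemma is De Giorgi's iteration, run on shrinking balls in the spirit of [KM].

**Lemma 7 (pointwise bound).** Let $B=B(x,\rho)$ be good. Let $w\in\mathcal F'$ satisfy $w\le1$, and $\mathcal E(w,\xi)\le0$ for all bounded $0\le\xi\in\mathcal F_B$. If $x$ is a Lebesgue point of $w$, then
$$w(x)\le C\Big(\langle w_+\rangle_B+\frac{\phi(B)}{\mu(B)}\mathcal E_B(w_+)\Big)^{\nu/(1+\nu)}.$$

*Proof.* For $k\ge0$ put $f_k=(w-k)_+$ and
$$m(k,r)=\langle f_k\rangle_{B(x,r)},\qquad e(k,r)=\frac{\phi(x,r)}{V(x,r)}\mathcal E_{B(x,r)}(f_k),\qquad Y=m+e .$$
Both $m$ and $e$ decrease in $k$. Each grows by at most a constant factor when $r$ is replaced by $r/3$.

Let $r\le\rho/3$ be rational, and take $\psi$ from Lemma 6 for $B(x,r)$ and $f_k$. By (5) with $v=w-k$, we have $\mathcal E(\psi f_k)\le Q_{f_k}(\psi)$. Therefore
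$$
e(k,r)\le\frac{\phi(x,r)}{V(x,r)}\mathcal E(\psi f_k)\le C\eta\,e(k,3r)+C_\eta\,m(k,3r).\tag{8}
$$
For $t>0$, Chebyshev's inequality gives $\mu(B(x,3r)\cap\{w>k+t\})\le V(x,3r)\,m(k,3r)/t$. Use (8) at level $k+t$ with $\eta=1$, and apply (7) to $\psi f_{k+t}$ in $B(x,3r)$. This gives
$$
m(k+t,r)^2\lesssim\big(m(k,3r)/t\big)^{1+\nu}\,Y(k,3r).\tag{9}
$$
For rational $r\le\rho$, combine (8) at $(k+t,r/9)$ with (9) at radius $r/3$:
$$Y(k+t,r/9)\le C\eta\,Y(k,r)+C_\eta\,t^{-(1+\nu)/2}\,Y(k,r)^{1+\nu/2}.$$
Fix $\eta$ with $C\eta\le\frac14$. Then, for a large constant $\Lambda$ and every $y>0$,
$$Y(k,r)\le y\quad\Longrightarrow\quad Y\big(k+\Lambda y^{\nu/(1+\nu)},\,r/9\big)\le y/2 .$$
Start from any $y>Y(0,\rho)$ and iterate. We get $m(k_\infty,9^{-n}\rho)\le2^{-n}y$ for all $n$, where
$$k_\infty=\Lambda\sum_{n\ge0}(2^{-n}y)^{\nu/(1+\nu)}\lesssim y^{\nu/(1+\nu)}.$$
Since $x$ is a Lebesgue point, $w(x)\le k_\infty$. Let $y\downarrow Y(0,\rho)$. ∎

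We now use Moser's logarithmic test function and keep the source term, as is done for exit times in [GHH1].

**Proposition 8.** J$_\le$, FK, CSJ and PI imply (G$_\ge$).

*Proof.* We may take $\kappa$ to be an integer. Put $K=9\kappa+1$. Let $B$ have radius $r$, and let $A\subset B$ satisfy $\mu(A)\ge\mu(B)/2$. For $L\ge1$, to be chosen, put
$$v=\exp(-L)+\frac{G_{KB}1_A}{\phi(B)},\qquad w=-\frac{\log v}L .$$
By Lemma 5, the functions $v$, $1/v$ and $w$ lie in $\mathcal F'$. Also $w\le1$. No constant below depends on $L$.

For $a,b>0$ we have $(a-b)/a\le\log a-\log b\le(a-b)/b$. Hence, for bounded $0\le\xi\in\mathcal F_{KB}$,
$$\mathcal E(\log v,\xi)\ge\mathcal E(v,\xi/v)=\frac1{\phi(B)}\int_A\frac\xi v\,d\mu\ge0 .$$
So $\mathcal E(w,\xi)\le0$.

Let $x\in B$ be a good Lebesgue point of $w$. Let $B'=B(x,\rho)$ with $\rho\in[2r,3r]$ rational, so that $B\subset B'$ and $3\kappa B'\subset KB$. Take $\psi$ from Lemma 6 for the ball $\kappa B'$, with $f=1$ and $\eta=1$. Identity (4), with $\psi/v$ in place of $\psi$, reads
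$$\frac1{\phi(B)}\int_A\frac{d\mu}v+Q_v(\psi/v)=\mathcal E(\psi)\lesssim\frac{\mu(B)}{\phi(B)}.$$
On $\kappa B'\times\kappa B'$, the integrand of $Q_v(\psi/v)$ is
$$\frac{(\nabla v)^2}{v(y)v(z)}=4\sinh^2\big(\tfrac12\nabla\log v\big)\ge(\nabla\log v)^2.$$
Put $\ell=(-\log v)_+=Lw_+$. Since $\ell\le1/v$, we obtain
$$\langle\ell\rangle_A\lesssim1,\qquad\mathcal E_{\kappa B'}(\ell)\lesssim\mu(B)/\phi(B).$$
PI is unchanged by adding constants, so it applies to $\ell$. As $\mu(A)\gtrsim\mu(B')$, it gives $|\langle\ell\rangle_A-\langle\ell\rangle_{B'}|\lesssim1$. Thus $\langle\ell\rangle_{B'}\lesssim1$.

Lemma 7 on $B'$ now gives $w(x)\le CL^{-\nu/(1+\nu)}$. Fix $L$ so that this is at most $\frac12$. Then, for a.e. $x\in B$,
$$G_{KB}1_A(x)\ge\big(\exp(-L/2)-\exp(-L)\big)\phi(B).\qquad∎$$

## 5. Hölder regularity implies FK and the Green bounds

Let $D$ be a ball of radius $R$. Then $D\subset B(x,2R)$ for $x\in D$, and $B(x,R/2)\subset D$ for $x\in\frac12D$. So E$_\le$ implies (G$_\le$), and E implies
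$$
G_D1\ge c_1\phi(D)\quad\text{a.e. on }\tfrac12D.\tag{10}
$$

**Proposition 9.** EHR and E$_\le$ imply FK. EHR and E imply (G$_\ge$).

*Proof.* We begin with a standard splitting (compare [GT, CKW2]). Put $\gamma=\min(\beta_1,\theta)/2$. We claim that, for a ball $D$ of radius $R$ and any Borel set $W$,
$$
\operatorname*{osc}_{B(x,\lambda R)}G_D1_W\lesssim\lambda^\gamma\phi(D)\qquad(x\in\tfrac12D,\ 0<\lambda\le1).\tag{11}
$$
By (G$_\le$) we may assume $\sqrt\lambda\le\min(\frac12,\delta)$. With $U=B(x,\sqrt\lambda R)\subset D$, write
$$G_D1_W=G_U1_W+H_UG_D1_W .$$
The first term is $\lesssim\phi(U)\lesssim\lambda^{\beta_1/2}\phi(D)$. The second is harmonic in $U$ and is $\lesssim\phi(D)$. By EHR, its oscillation on $B(x,\lambda R)$ is $\lesssim\lambda^{\theta/2}\phi(D)$. This proves (11).

*Proof of FK.* Let $\Omega\subset B$ be open and non-empty. Put $a=\mu(\Omega)/\mu(B)$, $D=2B$ and $u=G_D1_\Omega$. By symmetry,
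$$\int u\,d\mu=\int_\Omega G_D1\,d\mu\lesssim a\,\phi(B)\mu(B).$$
On each ball $B(x,\lambda R)$ with $x\in B$, bound $u$ by its oscillation plus its mean. This gives
$$\sup_Bu\lesssim\phi(B)(\lambda^\gamma+a\lambda^{-\alpha}).$$
Take $\lambda=a^{1/(\alpha+\gamma)}$. Since $G_\Omega1\le u$, we get
$$\lambda_1(\Omega)^{-1}\le\|G_\Omega1\|_\infty\lesssim\phi(B)\,a^{\gamma/(\alpha+\gamma)}.$$

*Proof of (G$_\ge$).* Put $D=KB$ and $G=G_D$. By (11) we can fix $K\ge2$ so that $\operatorname{osc}_BG1_W\le c_1\phi(D)/4$ for all $B$ and $W$. Given $A\subset B$ with $\mu(A)\ge\mu(B)/2$, put
$$s=\frac{c_1\phi(D)\mu(A)}{2\mu(D)}\gtrsim\phi(B),\qquad W=\{G1_A\ge s\}.$$
By symmetry and (10),
$$\int_AG1_W\,d\mu=\int_WG1_A\,d\mu\ge\int_DG1_A\,d\mu-s\mu(D)=\int_AG1\,d\mu-s\mu(D)\ge\frac{c_1}2\phi(D)\mu(A).$$
So $\sup_BG1_W\ge c_1\phi(D)/2$, and therefore $\inf_BG1_W\ge c_1\phi(D)/4$. Lemma 1 with $h=G1_A$ and $t=s$ gives $G1_A\gtrsim s$ a.e. on $B$. ∎

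## 6. Two consequences of WEHI

First note that if $u$ is harmonic in $B$ and $u\ge0$ a.e. on $B$, then $u\ge0$ q.e. on $B$. Indeed, let $U\Subset B$ be open. For q.e. $x\in U$ and $t=1/n$, (F3) gives
$$u(x)=\mathbb E^xu(X_{t\wedge\tau_U})\ge-\mathbb E^x\big[|u(X_{t\wedge\tau_U})|;\tau_U\le t\big].$$
The right side tends to $0$ by uniform integrability.

Now assume WEHI. Let $u$ be harmonic in $B$ with $a\le u\le b$ a.e. on $B$, and let $\lambda\le\delta$. One of $u-a$ and $b-u$ is at least $(b-a)/2$ on half of $\lambda B$. Apply WEHI to both functions and add. For a constant $c_0\in(0,1)$, this gives
$$
\operatorname*{osc}_{\lambda B}u\le(1-c_0)(b-a)+\phi(\lambda B)\operatorname{Tail}\big((a-u)_++(u-b)_+;B\big).\tag{12}
$$
Both remaining propositions follow from (12). The first is the classical induction of [Si, DK].

**Proposition 10.** WEHI implies EHR.

*Proof.* Let $u$ be harmonic in $B(x,r)$ with $\|u\|_\infty\le\frac12$, and put $\omega(t)=\operatorname{osc}_{B(x,t)}u$. We show that, for suitable constants $\lambda\le\delta$ and $\theta\le\min(1,\beta_1/2)$,
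$$
\omega(t)\le p(t):=\Big(\frac t{\lambda r}\Big)^\theta\qquad(t>0).\tag{13}
$$
This is trivial for $t\ge\lambda r$. Suppose it holds for all $t\ge R$, where $R\le r$. Let $a$ and $b$ be the infimum and supremum of $u$ on $B=B(x,R)$. For a.e. $z\notin B$,
$$(a-u(z))_++(u(z)-b)_+\le\omega(2d(x,z))\le\big(2d(x,z)/R\big)^{\beta_1/2}p(R).$$
So (12), (2) and (1) give $\omega(\lambda R)\le(1-c_0+C\lambda^{\beta_1})\,p(R)$.

Choose $\lambda$ with $C\lambda^{\beta_1}\le c_0/2$, and then $\theta$ with $\lambda^\theta\ge1-c_0/2$. Then $\omega(\lambda R)\le p(\lambda R)$. Thus (13) passes from $[\lambda^nr,\infty)$ to $[\lambda^{n+1}r,\infty)$, and it holds for all $t$.

If $u$ is harmonic in $B(x_0,r)$, apply (13) to the balls $B(x,r/2)$, with $x$ in a countable dense subset of $B(x_0,r/2)$. By the first paragraph of this section, the bounds for rational $t\le r/2$ hold pointwise outside one properly exceptional set. Any distinct $y,z\in B(x_0,r/16)$ lie in one of these balls $B(x,t)$ with $t\le3d(y,z)$. This gives EHR. ∎

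The next proof applies the weak Harnack inequality to $\sup u-u$, as in [CS], and ends with the absorption argument of [GG].

**Proposition 11.** WEHI, J, (G$_\le$) and (G$_\ge$) imply EHI$(\phi)$.

*Proof.* By Lemma 2 it suffices to prove EHI. Decrease the constant $\delta$ of WEHI so that $\delta\le1/(2K)$.

Let $u\ge0$ on $M$ be harmonic and bounded in a ball $B$. For open $U\Subset\frac12B$, the martingale property and the reverse of (3) give
$$u\ge H_U(u1_{B^c})\gtrsim\operatorname{Tail}(u;B)\,G_U1\quad\text{q.e. on }U.$$
Let $U\uparrow\frac12B$ and use (G$_\ge$). This yields $\phi(B)\operatorname{Tail}(u;B)\lesssim\inf_{\delta B}u$. So (12), with $a=0$ and $b=\sup_Bu$, gives
$$
\sup_{\delta B}u\le(1-c_0)\sup_Bu+C\inf_{\delta B}u.\tag{14}
$$

Write $B_t=B(x_0,t)$. Let $u\ge0$ on $M$ be harmonic and bounded in $D=B_{2r/\delta}$. Put $S(t)=\sup_{B_t}u$ and $m=\inf_{B_r}u$. Suppose $r\le t<t+\rho\le2r$ and $x\in B_t$, and let $B=B(x,\rho)$. By (1) and WEHI,
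$$\inf_{\delta B}u\lesssim(r/\rho)^{\alpha/\varepsilon}\langle u^\varepsilon\rangle_{B_{2r}}^{1/\varepsilon}\lesssim(r/\rho)^{\alpha/\varepsilon}m .$$
Countably many of the balls $\delta B$ cover $B_t$, so (14) gives
$$S(t)\le(1-c_0)S(t+\rho)+C(r/\rho)^{\alpha/\varepsilon}m .$$
Fix $q\in(0,1)$ with $q^{\alpha/\varepsilon}>1-c_0$. Iterate from $t=r$ with steps $\rho_n=(1-q)q^nr$. Since $S(2r)<\infty$,
$$S(r)\lesssim m\sum_{n\ge0}\big((1-c_0)q^{-\alpha/\varepsilon}\big)^n\lesssim m .$$

Finally, let $u\ge0$ be harmonic in $2D$ but possibly unbounded. The ball $D$ is relatively compact, and $\tau_D<\infty$ a.s. by (G$_\le$). So $u=H_Du$ q.e. Apply the bound just proved to the bounded functions $H_D(u\wedge n)$, which are harmonic in $D$ and increase to $u$. ∎

## 7. Proof of the Theorem

**(a)** This is Proposition 10.

**(c)** Lemma 5 and Proposition 8 give (G$_\le$) and (G$_\ge$). Apply Proposition 4.

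**(b)** Under J we have $J(y,z)\gtrsim1/(\mu(B)\phi(B))$ for a.e. pair of distinct points of $B$. Hence
$$\int_B(f-\langle f\rangle_B)^2d\mu=\frac1{2\mu(B)}\iint_{B\times B}(\nabla f)^2\,d\mu\,d\mu\lesssim\phi(B)\,\mathcal E_B(f),$$
so PI holds. Lemma 5 and Proposition 8 give the Green bounds. Apply Proposition 11.

**(d)** E$_\le$ gives (G$_\le$), so Lemma 2 gives EHI$(\phi)$. This implies WEHI, and hence EHR by Proposition 10. Proposition 9 gives FK.

**(e)** As in (d), we have (G$_\le$) and EHR. Proposition 9 gives (G$_\ge$), and Proposition 3 gives PI. ∎

## References

- [CS] L. Caffarelli, L. Silvestre, Regularity theory for fully nonlinear integro-differential equations, *Comm. Pure Appl. Math.* 62 (2009).
- [Ch] Z.-Q. Chen, On notions of harmonicity, *Proc. Amer. Math. Soc.* 137 (2009).
- [CKW] Z.-Q. Chen, T. Kumagai, J. Wang, Elliptic Harnack inequalities for symmetric non-local Dirichlet forms, *J. Math. Pures Appl.* 125 (2019); arXiv:1703.09385.
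- [CKW1] Z.-Q. Chen, T. Kumagai, J. Wang, Stability of heat kernel estimates for symmetric non-local Dirichlet forms, *Mem. Amer. Math. Soc.* 271 (2021).
- [CKW2] Z.-Q. Chen, T. Kumagai, J. Wang, Stability of parabolic Harnack inequalities for symmetric non-local Dirichlet forms, *J. Eur. Math. Soc.* 22 (2020).
- [DKP] A. Di Castro, T. Kuusi, G. Palatucci, Nonlocal Harnack inequalities, *J. Funct. Anal.* 267 (2014).
- [DK] B. Dyda, M. Kassmann, Regularity estimates for elliptic nonlocal operators, *Anal. PDE* 13 (2020).
- [EB] S. Eriksson-Bique, On the resistance conjecture, arXiv:2602.05477.
- [FaS] E. Fabes, D. Stroock, The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations, *Duke Math. J.* 51 (1984).
- [FrS] R. Frank, R. Seiringer, Non-linear ground state representations and sharp Hardy inequalities, *J. Funct. Anal.* 255 (2008).
- [FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
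- [GG] M. Giaquinta, E. Giusti, On the regularity of the minima of variational integrals, *Acta Math.* 148 (1982).
- [GHH1] A. Grigor'yan, E. Hu, J. Hu, Two-sided estimates of heat kernels of jump type Dirichlet forms, *Adv. Math.* 330 (2018).
- [GHH2] A. Grigor'yan, E. Hu, J. Hu, Mean value inequality and generalized capacity on doubling spaces, SFB 1283 preprint 22060, Bielefeld.
- [GT] A. Grigor'yan, A. Telcs, Two-sided estimates of heat kernels on metric measure spaces, *Ann. Probab.* 40 (2012).
- [He] J. Heinonen, *Lectures on Analysis on Metric Spaces*, Springer, 2001.
- [HY] J. Hu, Z. Yu, The weak elliptic Harnack inequality revisited, arXiv:2208.05580.
- [KM] T. Kilpeläinen, J. Malý, The Wiener test and potential estimates for quasilinear elliptic equations, *Acta Math.* 172 (1994).
- [Li] G. Liu, Weak parabolic Harnack inequality and Hölder regularity for non-local Dirichlet forms, arXiv:2410.23732.
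- [Mu] M. Murugan, A simplified characterization of stable-like heat kernel estimates, arXiv:2602.06388.
- [Si] L. Silvestre, Hölder estimates for solutions of integro-differential equations like the fractional Laplace, *Indiana Univ. Math. J.* 55 (2006).
- [Ya] M. Yang, Elliptic Harnack inequality and Poincaré inequality for $p$-energies on metric measure spaces, arXiv:2606.16405.
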